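\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\HH{\mathbb H}
\def\G{\mathcal G}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\I{\mathcal I}
\def\bi{\mathbf i}
\def\pr{\mathrm{pr}}
\def\im{\operatorname{Im}}
\def\LTV{\mathrm{LTV}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Formal and analytic classification of the holonomy group at infinity of the Painlev\'e VI equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent 2020 MSC: 34M55, 37F75, 37J30

\begin{abstract}
We show that the holonomy group at infinity of the Painlev\'e VI equation is always formally conjugate to that of Picard's equation, whereas its analytic class determines the equation up to Okamoto's symmetries. We also show that no nonconstant first integral is meromorphic along the leaf at infinity, compute the Galois groupoid of the holonomy, and prove a conjecture of Espejo-Ramos, Loray and Ortiz-Bobadilla on the Riemann--Hilbert map at infinity.
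\end{abstract}

\section{Introduction}

Put $E(\lambda)=\lambda(\lambda-1)(\lambda-t)$. The sixth Painlev\'e equation $(\mathbf{PVI})$ with parameter $\kappa=(\kappa_0,\kappa_1,\kappa_t,\kappa_\infty)\in\C^4$ reads
\begin{align}\label{p6}
\frac{d^2\lambda}{dt^2}={}&\frac12\Big(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\Big)\Big(\frac{d\lambda}{dt}\Big)^2-\Big(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Big)\frac{d\lambda}{dt}\nonumber\\
&+\frac{E(\lambda)}{2t^2(t-1)^2}\Big[\kappa_\infty^2-\kappa_0^2\frac t{\lambda^2}+\kappa_1^2\frac{t-1}{(\lambda-1)^2}+(1-\kappa_t^2)\frac{t(t-1)}{(\lambda-t)^2}\Big].
\end{align}
Ben Hamed, Gavrilov and Klughertz \cite{BGK} proved that its holonomy group at infinity is virtually commutative. \emph{Our aim is to determine this group completely, up to formal and up to analytic conjugacy.} To define it, write (\ref{p6}) as the system $d\lambda/dt=H_\mu$, $d\mu/dt=-H_\lambda$, where
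\begin{gather*}
t(t-1)H=E(\lambda)(\mu^2-B\mu)+\varrho(\varrho+\kappa_\infty)(\lambda-t),\\
B=\frac{\kappa_0}{\lambda}+\frac{\kappa_1}{\lambda-1}+\frac{\kappa_t-1}{\lambda-t},\qquad
\varrho=\frac{1-\kappa_0-\kappa_1-\kappa_t-\kappa_\infty}2 .
\end{gather*}
(The signs of $\kappa_0,\kappa_1,\kappa_t$ are opposite to those of \cite{BGK}, which does not affect (\ref{p6}).) The foliation defined by this system extends to $\mu=\infty$, where it has the leaves
$$\Gamma_c=\{\mu=\infty,\ t=c,\ \lambda\ne0,1,c,\infty\},\qquad c\neq0,1 .$$
We denote by $G_{\kappa,c}\subset\mathrm{Diff}(\C^2,0)$ the holonomy group of $\Gamma_c$.

Let $\G\cong\Z^2\rtimes\Z_2$ be the group of the maps $Z\mapsto\pm Z+N$ of $\C^2$, with $N\in\Z^2$. It acts on $\P^2$ and fixes the line at infinity pointwise. For $\tau$ in the upper half-plane $\HH$, let $\G_\tau$ be the group of its germs at the point $[1:\tau]$ of that line. These are the holonomy groups of Picard's equation $\kappa=0$. Let $W$ be the affine Weyl group of type $D_4$ generated by the four sign changes $\kappa_j\mapsto-\kappa_j$ and by $\kappa\mapsto\kappa+(\varrho,\varrho,\varrho,\varrho)$. Finally, regard the $\kappa_j$ as labels of the four punctures of $\Gamma_c$. A M\"obius transformation $m$ taking $\{0,1,c,\infty\}$ to $\{0,1,c',\infty\}$ then gives a permuted parameter $m\kappa$. The main result is the following.

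\begin{theorem}\label{main}
Let $\kappa,\kappa'\in\C^4$ and $c,c'\in\C\setminus\{0,1\}$.
\begin{enumerate}
\item[(i)] $G_{\kappa,c}$ is formally conjugate to $\G_\tau$, where $\tau$ is a period ratio of the elliptic curve branched over $0,1,c,\infty$. In particular $G_{\kappa,c}\cong\Z^2\rtimes\Z_2$. The groups $G_{\kappa,c}$ and $G_{\kappa',c'}$ are formally conjugate if and only if a M\"obius transformation $m$ takes $\{0,1,c,\infty\}$ to $\{0,1,c',\infty\}$.
\item[(ii)] They are analytically conjugate if and only if $m$ can be chosen so that $m\kappa\in W\kappa'$. In particular, $G_{\kappa,c}$ is analytically conjugate to $\G_\tau$ if and only if $\kappa\in W\cdot0$.
\end{enumerate}
\end{theorem}

The orbit $W\cdot0$ consists of $(\frac12+\Z)^4$ and of the integer vectors with even sum. For every other $\kappa$ the formal normalization diverges.

The proof of (ii) recovers from the holonomy the cubic surface $S_\kappa$ of monodromy data of $\mathbf{PVI}$. The Riemann--Hilbert map is a first integral $X$ with values in $S_\kappa\subset\C^3$, holomorphic for $\mu\ne\infty$. Its components generate all first integrals of exponential type.

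\begin{theorem}\label{integrals}
The following holds for all $\kappa$ and $c$.
\begin{enumerate}
\item[(i)] Every first integral which is meromorphic in a neighborhood of $\Gamma_c$ is constant.
\item[(ii)] On a cross-section to $\Gamma_c$, consider the $G_{\kappa,c}$-invariant functions which are holomorphic for $\mu\ne\infty$. Those which are $O(e^{C|\mu|})$ for some $C$ are exactly the polynomials in $X$. Those which are $O(e^{C|\mu|})$ for every $C>0$ are constant.
\end{enumerate}
\end{theorem}

The form $d\mu\wedge d\lambda-dH\wedge dt$ induces on the cross-section an invariant meromorphic area form $\Omega$. A \emph{differential invariant} of $G_{\kappa,c}$ is an invariant function on a bundle of jets of frames of the cross-section, meromorphic on the base and rational on the fibers. The local transformations preserving all differential invariants form the Galois groupoid, in the sense of Malgrange \cite{Mal}. For $\kappa\in W\cdot0$ it is given, in view of Theorem~\ref{main}, by the affine action of $\C^2\rtimes\Z_2$. Otherwise it is as large as possible.

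\begin{theorem}\label{galois}
If $\kappa\notin W\cdot0$, every differential invariant of $G_{\kappa,c}$ is a rational function of the density of $\Omega$ in the frame and of its derivatives. Thus the Galois groupoid consists of all local transformations preserving $\Omega$. In particular, $G_{\kappa,c}$ preserves no singular foliation, no web and no meromorphic affine connection.
\end{theorem}

The study of $G_{\kappa,c}$ comes from the problem of integrability. For special parameters, non-integrability of $\mathbf{PVI}$ was proved in \cite{HS,Sto} by the method of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. The leaf $\Gamma_c$ exists for all parameters, but by \cite{BGK} that method gives no obstruction along it. The existence of a first integral meromorphic along $\Gamma_c$ was left open there, and Theorem~\ref{integrals}(i) settles the question. Cantat and Loray \cite{CL} used the nonlinear monodromy around $t=0,1,\infty$ to show that the Galois groupoid of the global algebraic foliation is the full symplectic pseudogroup when $\kappa\notin W\cdot0$. Theorem~\ref{galois} strengthens this: the holonomy of the single leaf $\Gamma_c$ already has this property, although it is virtually commutative.

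The closest recent work concerns the Okamoto surface \cite{Ok79} at a fixed time, without the foliation. A neighborhood of its divisor at infinity is doubly covered by a neighborhood of an elliptic curve. Such neighborhoods were classified formally by Loray, Thom and Touzet \cite{LTT}, and analytically by Loray, Touzet and Voronin \cite{LTV}. Espejo-Ramos adapted the classification to the quotient, see \cite{ELO}. It yields an isomorphism $\underline{\LTV}$ from a punctured neighborhood of the Okamoto divisor onto a punctured neighborhood $\underline V\setminus\underline D$ of a cycle $\underline D$ of two rational curves. The cubic $S_\kappa$ also has a compactification $\overline S_\kappa$ by such a cycle. Espejo-Ramos, Loray and Ortiz-Bobadilla conjectured \cite[Section 5]{ELO} that $\underline{\LTV}$ is the Riemann--Hilbert map. We prove this.

\begin{theorem}\label{conj}
For all $\kappa$ and $t$ there is an isomorphism of germs from $(\underline V,\underline D)$ onto $(\overline S_\kappa,\overline S_\kappa\setminus S_\kappa)$ which takes $\underline{\LTV}$ to the Riemann--Hilbert map $X$.
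\end{theorem}

Several ingredients are borrowed. We rely on the theory of the Riemann--Hilbert map due to Inaba, Iwasaki and Saito \cite{IIS1,IIS2}. Our double covering is, fiber by fiber, that of \cite{ELO}; we add the observation that the Painlev\'e foliation is regular on it. The normalization by closed formal one-forms is in the spirit of \cite{LTT}. Lemma~\ref{wkb} is a WKB estimate of a familiar kind, compare \cite{Sz}. The case distinction in the proof of Theorem~\ref{galois} goes back to \'E.~Cartan and was applied to Painlev\'e equations in \cite{Cas,CL}.

Section~\ref{cover} constructs the double covering, and Section~\ref{formal} gives the formal normal form. Section~\ref{rh} describes the Riemann--Hilbert map near infinity and proves Theorem~\ref{integrals}. Theorems~\ref{main} and~\ref{galois} are proved in Section~\ref{analytic}, and Theorem~\ref{conj} in Section~\ref{sect}.

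\section{A double covering of the Okamoto compactification}\label{cover}

\subsection{Elliptic coordinates}

For $\tau\in\HH$ let $\wp$ be the Weierstrass function of $\Lambda_\tau=\Z+\tau\Z$. Label the half-periods $\omega_0=1/2$, $\omega_1=\tau/2$, $\omega_t=(1+\tau)/2$, $\omega_\infty=0$, and put
$$e_j=\wp(\omega_j),\qquad z(w)=\frac{\wp(w)-e_0}{e_1-e_0},\qquad t=t(\tau)=z(\omega_t).$$
We use the classical identities
\begin{equation}\label{ident}
z_w^2=4(e_1-e_0)E(z),\qquad \pi i\,\frac{dt}{d\tau}=(e_1-e_0)\,t(t-1).
\end{equation}
The substitution $\lambda=z(q)$ turns (\ref{p6}) into the elliptic form of Painlev\'e and Manin \cite{Man}:
\begin{equation}\label{ell}
\frac{dq}{d\tau}=p,\qquad\frac{dp}{d\tau}=P_q,\qquad P(q,\tau)=-\frac1{8\pi^2}\sum_j\kappa_j^2\,\wp(q+\omega_j).
\end{equation}
Put $\nu=\mu-B/2$, so that $t(t-1)\,d\lambda/dt=2E(\lambda)\nu$. Computing $d\lambda/d\tau$ in two ways gives
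\begin{equation}\label{nu}
z_w(q)\,\nu=2\pi i\Big(p+\frac{z_\tau(q)}{z_w(q)}\Big).
\end{equation}
Hence $(q,x,\tau)$, where $x=1/p$ and $q\notin\frac12\Lambda_\tau$, are local coordinates near $\mu=\infty$. We call them the \emph{main chart}.

Put $Z=(p,\tau p-q)$. The affine group $\A=SL_2(\Z)\ltimes\frac12\Z^2$ acts by $(Z,\tau)\mapsto(AZ,A\tau)$, where $A\tau$ is given by the action on the point at infinity $[1:\tau]$. In terms of $(q,\tau)$, this action is generated by the shifts of $q$ by half-periods and by the modular transformations
$$(q,\tau)\mapsto\Big(\frac q{\gamma\tau+\delta},\frac{\alpha\tau+\beta}{\gamma\tau+\delta}\Big).$$
Each $A\in\A$ induces a M\"obius map $m$ from $\{0,1,t(\tau),\infty\}$ to $\{0,1,t(A\tau),\infty\}$. It takes (\ref{ell}) to the same system with parameter $A\kappa:=m\kappa$, see \cite{Man}. Every M\"obius map between $\{0,1,t(\tau),\infty\}$ and $\{0,1,t(\tau'),\infty\}$ arises from some $A$ with $A\tau=\tau'$, because it lifts to an isomorphism of the two tori. The congruence subgroup $\Gamma(2)\subset\A$ fixes $\kappa$. The subgroup $\G\subset\A$ acts by $q\mapsto\pm q+\Lambda_\tau$, and is the covering group of $(q,p,\tau)\mapsto(\lambda,\mu,\tau)$. We write $\iota\in\G$ for $Z\mapsto-Z$.

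\subsection{Removing the singular points}

\begin{lemma}\label{regular}
The main chart can be completed to a smooth neighborhood $\N$ of the whole surface $Y=\{x=0\}=\C\times\HH$, so that the function $\tau$ and the action of $\G$ extend to $\N$, and the Painlev\'e foliation extends without singular points. The lines $L_\tau=\C\times\{\tau\}\subset Y$ are leaves. Outside $Y$, the foliation is transverse to the fibers $\N_\tau$ of $\tau$.
\end{lemma}

\noindent\textbf{Proof.} In the main chart the foliation is generated by $\partial_q+x\partial_\tau-x^3P_q\partial_x$. By the shifts in $\A$, it is enough to add a chart at $q=0$. There $P=kq^{-2}+R(q^2,\tau)$, with $k$ constant and $R$ holomorphic. Put
$$u=q^2,\qquad v=qp,\qquad I=p^2-2P .$$
Then $v^2=uI+2k+2uR$, and along solutions
$$\frac{dI}{d\tau}=-2R_\tau,\qquad\frac{dv}{d\tau}=I+2R+2uR_u .$$
On a small annulus $\varepsilon<|q|<2\varepsilon$, and for small $x$, define new coordinates
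\begin{equation}\label{change}
(s,y)=(q,x)\,(1-2x^2P)^{-1/2}.
\end{equation}
This change is the identity on $x=0$, and $y^2=1/I$, $s=vy$. Consequently
$$s^2=u+2y^2\big(k+uR(u,\tau)\big).$$
By the implicit function theorem $u=s^2+O(y^2)$ is a holomorphic function of $(s^2,y^2,\tau)$, also inside the annulus. The system becomes
\begin{equation}\label{sy}
\frac{ds}{d\tau}=\frac1y+2y(R+uR_u)+sy^2R_\tau,\qquad\frac{dy}{d\tau}=y^3R_\tau .
\end{equation}
After multiplication by $y$, its vector field is holomorphic and equals $\partial_s$ on $y=0$. We remove the part $|q|\le\varepsilon$ of the main chart, and glue in the part $|u|<4\varepsilon^2$ of the $(s,y,\tau)$-space by (\ref{change}). The group $\G$ permutes the added charts. The stabilizer of the chart at $0$ is generated by $\iota(s,y,\tau)=(-s,-y,\tau)$. $\Box$

\medskip
We use the cross-section $\Sigma=\{s=0\}$ of the chart at $0$, with coordinates $(y,\tau)$. The leaves $L_\tau$ are simply connected. So projection along the leaves is a well-defined submersion $\pr$ to $\Sigma$ near every compact subset of $Y$. The formula
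$$\pr\circ g=h_g\circ\pr,\qquad g\in\G,$$
defines a homomorphism $g\mapsto h_g$ to the germs of diffeomorphisms of $\Sigma$ along $\{y=0\}\cong\HH$. We have $h_\iota(y,\tau)=(-y,\tau)$.

Fix $\tau_0$ with $t(\tau_0)=c$ and put $o=(0,\tau_0)\in\Sigma$. Since $\Gamma_c=(L_{\tau_0}\setminus\frac12\Lambda_{\tau_0})/\G$, \emph{the germs of the $h_g$ at $o$ form the group $G_{\kappa,c}$}. This already gives another proof of the theorem of \cite{BGK}. In the same way, each $A\in\A$ induces an analytic germ $\phi_A$ from $(\Sigma,o)$ to the cross-section for the parameter $A\kappa$ at $(0,A\tau_0)$. It conjugates $h_g$ to $h_{AgA^{-1}}$.

On $\Sigma$ put $a=1/y$ and $b=\tau/y$. All estimates below are locally uniform in the remaining variables.

\begin{lemma}\label{first}
In the main chart, $(a,b)\circ\pr=Z+O(x)$. Consequently
$$(a,b)\circ h_g=g(a,b)+O(y),\qquad g\in\G .$$
\end{lemma}

\noindent\textbf{Proof.} By (\ref{change}), the pair $Z^*=(1/y,\tau/y-s)$ equals $Z+O(x)$ on the annulus. On $\Sigma$ it equals $(a,b)$. By (\ref{ell}) and (\ref{sy}), the derivatives $dZ/d\tau$ and $dZ^*/d\tau$ along leaves are locally bounded near $Y$ in the respective charts. When a leaf is followed over a fixed path in $L_\tau$, the variable $\tau$ describes a path of length $O(x)$. This gives the first formula. The second follows because $Z\circ g=gZ$. $\Box$

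\medskip
If $\kappa=0$, then $(s,y)=(q,x)$ and $Z$ is a first integral. The error terms vanish, and $G_{0,c}=\G_{\tau_0}$.

\section{The formal holonomy and the variational equations}\label{formal}

Let $T_1,T_2$ be the maps $h_g$ for the translations by $(1,0)$ and $(0,1)$. By Lemma~\ref{first},
\begin{equation}\label{T}
\begin{aligned}
T_1(y,\tau)&=\big(y-y^2+O(y^3),\ \tau-\tau y+O(y^2)\big),\\
T_2(y,\tau)&=\big(y+O(y^3),\ \tau+y+O(y^2)\big).
\end{aligned}
\end{equation}
Let $\widehat{\mathcal K}$ be the field of fractions of $\C[[y,\tau-\tau_0]]$.

\begin{lemma}\label{const}
An element of $\widehat{\mathcal K}$ invariant under $T_1$ and $T_2$ is constant.
\end{lemma}

\noindent\textbf{Proof.} Expand a nonzero invariant as $f=f_ny^n+f_{n+1}y^{n+1}+\cdots$, with coefficients in $\C((\tau-\tau_0))$ and $f_n\ne0$. By (\ref{T}), the coefficients of $y^{n+1}$ in $f\circ T_2-f$ and $f\circ T_1-f$ are $f_n'$ and $-nf_n-\tau f_n'$. Hence $f_n$ is constant and $n=0$. The invariant $f-f_0$ has positive order, so it is zero. $\Box$

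\begin{lemma}\label{normal}
There are series $\hat a,\hat b\in y^{-1}\mathcal O(\HH)[[y^2]]$ such that $\hat Z=(\hat a,\hat b)$ satisfies
$$\hat Z=(a,b)+O(y),\qquad\hat Z\circ h_g=g\hat Z\quad(g\in\G).$$
\end{lemma}

\noindent\textbf{Proof.} By (\ref{T}), the operators $T_j^*-1$ raise the order in $y$ of every element of $\mathcal O(\HH)((y))$. So $\mathbf v_j=\log T_j^*$ are well-defined commuting formal vector fields. Since $h_\iota T_jh_\iota=T_j^{-1}$, the involution changes their signs. By Lemma~\ref{first},
$$\mathbf v_1(a,b)=(1,0)+O(y),\qquad\mathbf v_2(a,b)=(0,1)+O(y).$$
The dual one-forms $\eta_1,\eta_2$ are therefore closed and odd under $h_\iota$. They equal $da,db$ up to terms $O(y)da+O(y)db$. Each can be written as
$$\sum_{n\ge-1}\big(A_n(\tau)y^{n-1}dy+B_n(\tau)y^nd\tau\big).$$
Only odd $n$ occur, and closedness means $A_n'=nB_n$. So the form is the differential of $\sum A_ny^n/n$. Call the two primitives $\hat a$ and $\hat b$. Their terms with $n=-1$ are $a$ and $b$. Finally $\mathbf v_1\hat Z=(1,0)$ and $\mathbf v_2\hat Z=(0,1)$. This gives the required relation for $T_1,T_2$, and oddness gives it for $h_\iota$. $\Box$

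\medskip
Thus
\begin{equation}\label{Phi}
\hat\Phi=(1/\hat a,\hat b/\hat a)=\big(y+O(y^3),\ \tau+O(y^2)\big)
\end{equation}
is a formal diffeomorphism conjugating $G_{\kappa,c}$ to $\G_{\tau_0}$. In particular $g\mapsto h_g$ is injective. By Lemma~\ref{const}, the invariant form $\Omega$ is a nonzero constant multiple of $d\hat a\wedge d\hat b$.

From now on, primes refer to a second pair $(\kappa',\tau_0')$, with $c'=t(\tau_0')$.

\begin{lemma}\label{rigid}
Let $\phi$ be a formal conjugacy from $G_{\kappa,c}$ to $G_{\kappa',c'}$. There is a unique $A\in\A$ such that $\phi h_g\phi^{-1}=h'_{AgA^{-1}}$ for all $g\in\G$. Moreover $\hat Z'\circ\phi=A\hat Z$ and $\tau_0'=A\tau_0$.
\end{lemma}

\noindent\textbf{Proof.} The conjugacy induces an automorphism of $\G$. It acts on the translations by some $M\in GL_2(\Z)$, and takes $\iota$ to some map $Z\mapsto N-Z$. So it is the conjugation by a unique affine map, namely $AZ=MZ+N/2$. The pair $A^{-1}\hat Z'\circ\phi$ transforms under the $h_g$ as $\hat Z$ does. Their difference is constant by Lemma~\ref{const}, and odd under $h_\iota$, hence zero. Evaluating $(\hat b'/\hat a')\circ\phi$ at $o$ gives $\tau_0'=A\tau_0$. Both numbers lie in $\HH$, so $\det M=1$. $\Box$

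\medskip
The differential Galois group $G_k$ of the $k$-th variational equation along $\Gamma_c$ is the Zariski closure of the group of $k$-jets of $G_{\kappa,c}$, see \cite{BGK}. It was shown there to be virtually commutative. We can now identify it.

\begin{corollary}
For all $\kappa$, $c$ and $k\ge2$, one has $G_k\cong\C^2\rtimes\Z_2$.
\end{corollary}

\noindent\textbf{Proof.} We may replace $G_{\kappa,c}$ by $\G_{\tau_0}$. The translation by $(\alpha,\beta)\in\C^2$ acts as
$$(y,\tau)\mapsto\Big(\frac y{1+\alpha y},\frac{\tau+\beta y}{1+\alpha y}\Big),$$
and its $2$-jet determines $(\alpha,\beta)$. So $\C^2\rtimes\Z_2$ embeds as an algebraic group in the group of $k$-jets, and $\G$ is Zariski dense in it. $\Box$

\section{The Riemann--Hilbert map and first integrals}\label{rh}

\subsection{The cubic surface}

The system $\mathbf{PVI}$ describes the isomonodromic deformations of the equation
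\begin{multline}\label{lin}
f''+\Big(\frac{1-\kappa_0}z+\frac{1-\kappa_1}{z-1}+\frac{1-\kappa_t}{z-t}-\frac1{z-\lambda}\Big)f'\\
+\frac1{z(z-1)}\Big(\varrho(\varrho+\kappa_\infty)-\frac{t(t-1)H}{z-t}+\frac{\lambda(\lambda-1)\mu}{z-\lambda}\Big)f=0,
\end{multline}
for which $z=\lambda$ is an apparent singularity \cite{IKSY}. After division of the solutions by
$$\Delta=z^{\kappa_0/2}(z-1)^{\kappa_1/2}(z-t)^{\kappa_t/2},$$
the monodromy lies in $SL_2(\C)$. Its local traces are $\chi_j=2\cos\pi\kappa_j$ for $j=0,1,t$, and $\chi_\infty=-2\cos\pi\kappa_\infty$.

For $j=0,1,t$, the function $z(w)$ maps a generic segment $[w_0,w_0+2\omega_j]$ to a simple closed curve separating $j,\infty$ from the other two points. Let $X_j$ be the trace of the monodromy along this curve. The three curves are the standard ones of slopes $0,\infty,1$, see \cite[Section 2.2]{CL}. We use the following facts \cite{IIS0,IIS1,IIS2}.

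\begin{enumerate}
\item[(R1)] $X=(X_0,X_1,X_t)$ is a holomorphic function of $(\lambda,\mu,\tau)$, $\lambda\neq0,1,t$, constant along solutions. It takes values in the surface $S_\kappa$ defined by
$$F_\kappa(X):=X_0X_1X_t+\sum_j(X_j^2-\theta_jX_j)+\theta_\infty=0 .$$
Here $\theta_j=\chi_j\chi_\infty+\chi_k\chi_l$ for $\{j,k,l\}=\{0,1,t\}$, and $\theta_\infty=\prod\chi_j+\sum\chi_j^2-4$, with product and sum over all four indices.
\item[(R2)] $S_\kappa$ is irreducible and has finitely many singular points, so it is normal. For fixed $\tau$, the points $(\lambda,\mu)$ with $\lambda\ne0,1,t$ form an open subset of Okamoto's space of initial conditions. The map $X$ extends to this space as a proper holomorphic map onto $S_\kappa$, biholomorphic over the smooth locus.
\item[(R3)] $F_\kappa=F_{\kappa'}$ if and only if $\kappa\in W\kappa'$.
\end{enumerate}

The closure of $S_\kappa$ in $\P^3$ meets the plane at infinity in a reduced triangle, along which it is smooth. Hence $S_\kappa$ has one end. Moreover, Riemann's extension theorem shows:
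\begin{enumerate}
\item[(R4)] A holomorphic function on $S_\kappa$ which is $O(\|X\|^n)$ at infinity for some $n$ is a polynomial. If it is $o(\|X\|)$, it is constant.
\end{enumerate}

In the main chart $X$ is $\G$-invariant and constant on leaves, so it factors through $\pr$. This defines $X$ on $\Sigma\setminus\{y=0\}$ and on $\N\setminus Y$, near $Y$, with $X\circ\pr=X$ and $X\circ h_g=X$.

\subsection{The traces near infinity}

Put $\ell_0=a$, $\ell_1=b$, $\ell_t=a+b$, that is, $\ell_j=2\omega_j/y$.

\begin{lemma}\label{wkb}
There are signs $\epsilon_j=\pm1$, independent of $\kappa$, such that on $\Sigma$ near $o$, uniformly in $\arg y$,
\begin{equation}\label{asym}
X_j=2\epsilon_j\cos2\pi\ell_j+O\big(|y|\,e^{2\pi|\im\ell_j|}\big).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} We work first on a cross-section $q=q_0$ of the main chart. Removing the term in $f'$ from (\ref{lin}) gives an equation with potential
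$$Q=\frac{E(\lambda)}{E(z)}\,\nu^2-\frac{\lambda(\lambda-1)}{z(z-1)(z-\lambda)}\,\nu+Q_0(z),$$
where $Q_0$ does not depend on $\nu$. The first two coefficients do not involve $\kappa$. Substitute
$$z=z(w),\qquad f=\Delta\cdot\Big(\frac{z_w(z-\lambda)}{E(z)}\Big)^{1/2}\psi .$$
The potential for $\psi$ is $z_w^2Q$ minus half the Schwarzian derivative of $z(w)$. By (\ref{ident}), its term in $\nu^2$ is $(z_w(q_0)\nu)^2$. So (\ref{nu}) gives
$$\psi_{ww}=(K^2+r_2)\psi,\qquad K=2\pi ip+r_1 .$$
Here $r_1,r_2$ are elliptic functions of $w$, with poles only at $\pm q_0$ and the half-periods. They do not depend on $p$, and $r_1$ does not depend on $\kappa$. The trace $X_j$ equals the trace of the monodromy of $\psi$ along the period $2\omega_j$, up to a sign which comes from the square root and does not depend on $\kappa$.

Take a straight segment $[w_0,w_0+2\omega_j]$ avoiding the poles. The change of unknowns $\psi_\pm=\psi\pm\psi_w/K$ is periodic, so it preserves the trace. It gives
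$$\frac{d\psi_\pm}{dw}=\pm K\psi_\pm\pm\frac{r_2}K\,\frac{\psi_++\psi_-}2\mp\frac{K_w}K\,\frac{\psi_+-\psi_-}2 .$$
This is an $O(x)$ perturbation of a diagonal system. Over a fraction $\sigma$ of the segment, the propagator of the diagonal system has norm $O(e^{\sigma n})$, where $n=2\pi|\im(2\omega_jp)|$. By variation of constants and Gronwall's inequality, the trace is $2\cosh\int K\,dw+O(|x|e^n)$.

Now pass to $\Sigma$. By Lemma~\ref{first}, $\tau$ changes by $O(y)$, and $2\omega_jp$ equals $\ell_j+O(y)$ or $\ell_j+q_0+O(y)$. Therefore
$$X_j=2\cos\big(2\pi\ell_j+g_j(\tau)\big)+O\big(|y|\,e^{2\pi|\im\ell_j|}\big),$$
with $g_j$ holomorphic and independent of $\kappa$. Since $X_j$ is even in $y$ and $\ell_j$ is odd, we get $\sin g_j\,\sin2\pi\ell_j=O(|y|e^{2\pi|\im\ell_j|})$. Hence $\sin g_j=0$, and we put $\epsilon_j=\cos g_j$. $\Box$

\medskip
As $\tau_0$ is not real, $\max_j|\im\ell_j|\asymp1/|y|$. So (\ref{asym}) implies
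\begin{equation}\label{size}
\|X\|\asymp\max_je^{2\pi|\im\ell_j|},\qquad\log\|X\|\asymp1/|y| .
\end{equation}

\begin{lemma}\label{end}
The map $X$ is an isomorphism from a punctured neighborhood of $L_{\tau_0}/\G$ in $\N_{\tau_0}/\G$ onto the complement of a compact set in $S_\kappa$. Here the puncture consists in removing $L_{\tau_0}/\G$, and the neighborhood can be taken arbitrarily small.
\end{lemma}

\noindent\textbf{Proof.} The quotient $L_{\tau_0}/\G$ is compact, and by (\ref{size}) $\|X\|$ tends to infinity as one approaches it. In particular $X$ avoids the singular points of $S_\kappa$. By (R2), $X$ is a local biholomorphism on the fibers $\N_\tau\setminus Y$ of the main chart. As $X=X\circ\pr$, and the foliation is transverse to these fibers, the same holds on $\Sigma\setminus\{y=0\}$ and then on $\N_{\tau_0}\setminus Y$, near $Y$.

A point of an added chart with $y\neq0$ and $u\ne0$ determines $(q,p)=(\sqrt u,v/\sqrt u)$ up to sign. It is in turn determined by $(q,p)$ up to sign. So a dense open subset of the punctured neighborhood embeds in the $(\lambda,\mu)$-plane. There $X$ is given by the traces, by analytic continuation, and it is injective by (R2). A local biholomorphism which is injective on a dense open set is injective.

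Finally, take a small compact neighborhood of $L_{\tau_0}/\G$, and let $r$ exceed the maximum of $\|X\|$ on its boundary. The image of its part where $\|X\|>r$ is nonempty, open and closed in $S_\kappa\cap\{\|X\|>r\}$. For large $r$ the latter set is connected, so it is the whole image. $\Box$

\subsection{Invariant functions}

Write $\Sigma^*_\varepsilon=\{0<|y|<\varepsilon,\ |\tau-\tau_0|<\varepsilon\}$, and $\Sigma^*$ for the germ of these domains as $\varepsilon\to0$. Apply $X=X\circ\pr$ near a compact fundamental domain of $\G$ in $L_{\tau_0}$. Lemma~\ref{end} then shows:
\begin{equation}\label{onto}
X(\Sigma^*_\varepsilon)\text{ contains the complement of a compact set, for every }\varepsilon>0 .
\end{equation}

\begin{lemma}\label{descent}
Every $G_{\kappa,c}$-invariant meromorphic function $f$ on $\Sigma^*$ has the form $F\circ X$, with $F$ meromorphic on $S_\kappa$. If $f$ is holomorphic, so is $F$.
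\end{lemma}

\noindent\textbf{Proof.} The function $f\circ\pr$ is defined, outside $Y$, near every compact subset of $L_{\tau_0}$, and it is $\G$-invariant. Its restriction to $\N_{\tau_0}$ descends to the punctured neighborhood of Lemma~\ref{end}. It thus defines a function $F$ outside a compact subset of $S_\kappa$.

We apply Hartogs' theorem in the following form \cite{MP}: on a normal Stein surface, a holomorphic (meromorphic) function on the connected complement of a compact set extends holomorphically (meromorphically) to the whole surface. So $F$ extends to $S_\kappa$. The functions $f$ and $F\circ X$ agree on a nonempty open subset of the connected domain $\Sigma^*_\varepsilon$, namely on the projection of a piece of $\N_{\tau_0}\setminus Y$. Hence they agree everywhere. $\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{integrals}.} A first integral meromorphic near $\Gamma_c$ induces an invariant meromorphic germ at $o$. It is constant by Lemma~\ref{const}, which proves (i).

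For (ii), write the function as $F\circ X$ by Lemma~\ref{descent}. The coordinate $1/|y|$ on $\Sigma$ is comparable to $|\mu|$ on a cross-section to $\Gamma_c$. By (\ref{size}) and (\ref{onto}), the first growth condition is equivalent to polynomial growth of $F$. The second implies $F=O(\|X\|^{1/2})$. We conclude by (R4). $\Box$

\section{The analytic holonomy at infinity}\label{analytic}

\subsection{The classification}

\begin{lemma}\label{torelli}
Suppose that an analytic germ $\phi$ satisfies $\phi h_g\phi^{-1}=h'_g$ for all $g\in\G$. Then $\tau_0=\tau_0'$ and $\kappa\in W\kappa'$.
\end{lemma}

\noindent\textbf{Proof.} By Lemma~\ref{rigid}, $\tau_0=\tau_0'$ and $\phi=\hat\Phi'^{-1}\circ\hat\Phi$. So (\ref{Phi}) shows that $\phi$ preserves $\{y=0\}$ and that $(a,b)\circ\phi=(a,b)+O(y)$. The signs in (\ref{asym}) are the same for $\kappa$ and $\kappa'$. Hence, using (\ref{size}),
$$X_j'\circ\phi-X_j=O(|y|\,\|X\|)\quad\text{on }\Sigma^* .$$
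The left side is holomorphic and $G_{\kappa,c}$-invariant. By Lemma~\ref{descent} it comes from a holomorphic function on $S_\kappa$, which is $o(\|X\|)$ by (\ref{onto}). By (R4) it is a constant $C_j$.

Put $C=(C_0,C_1,C_t)$. The polynomial $F_{\kappa'}(X+C)-F_\kappa(X)$ has degree at most two and vanishes on an open subset of the irreducible cubic $S_\kappa$. So it is zero. For $\{j,k,l\}=\{0,1,t\}$, its coefficient of $X_kX_l$ is $C_j$. Thus $C=0$ and $F_\kappa=F_{\kappa'}$, and (R3) applies. $\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}.} The formal conjugacy to $\G_{\tau_0}$ is (\ref{Phi}). By Lemma~\ref{rigid}, a formal conjugacy between $G_{\kappa,c}$ and $G_{\kappa',c'}$ gives $A\in\A$ with $\tau_0'=A\tau_0$, hence a M\"obius map $m$. Conversely, $m$ comes from such an $A$, which conjugates $\G_{\tau_0}$ to $\G_{\tau_0'}$. This proves (i).

Let $\phi$ be an analytic conjugacy, and let $A$ be as in Lemma~\ref{rigid}. Lemma~\ref{torelli} applies to $\phi\circ\phi_A^{-1}$ and gives $A\kappa\in W\kappa'$.

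Conversely, suppose $m\kappa\in W\kappa'$. The corresponding $\phi_A$ conjugates $G_{\kappa,c}$ to $G_{m\kappa,c'}$. It remains to see that the generators of $W$ preserve the analytic class. The sign changes do not alter (\ref{ell}). The last generator is realized by Okamoto's transformation \cite{Ok87}
$$(\lambda,\mu,t)\mapsto(\lambda+\varrho/\mu,\ \mu,\ t).$$
It takes one foliation to the other, is biholomorphic near $\Gamma_{c'}$, and fixes $\Gamma_{c'}$ pointwise. So it conjugates the holonomy groups.

The last assertion is the case $\kappa'=0$, $c'=c$, because $W\cdot0$ is stable under permutations of the coordinates. $\Box$

\subsection{Differential invariants}

A frame is a germ of biholomorphism $r:(\C^2,0)\to\Sigma$. For a function $f$ on $\Sigma$ and a multi-index $\bi$, put $f_\bi=\partial^\bi(f\circ r)(0)$. Let $\mathcal K\subset\widehat{\mathcal K}$ be the field of meromorphic germs at $o$. The differential invariants of order at most $k$ form the field
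$$\I_k=\mathcal K(y_\bi,\tau_\bi:1\le|\bi|\le k)^{G_{\kappa,c}} .$$
By the \emph{coefficients} of a rational function we mean those of its reduced numerator and denominator, after one nonzero coefficient of the denominator has been scaled to $1$. If the function and its variables are invariant under a group, then so are its coefficients.

Over $\widehat{\mathcal K}$ we can take the $\hat Z_\bi=(\hat a_\bi,\hat b_\bi)$ as variables. They are invariant under $T_1,T_2$, so Lemma~\ref{const} gives
$$\I_k\subset\C(\hat Z_\bi:1\le|\bi|\le k)=\C(\mathbf D_k).$$
Here $\mathbf D_k$ is the algebraic group of $k$-jets of diffeomorphisms of $(\C^2,0)$, and the $\hat Z_\bi$ are its natural coordinates. The subfield $\I_k$ consists of the convergent $\iota$-invariant elements of $\C(\mathbf D_k)$.

\begin{lemma}\label{modular}
The field $\I_k$ is stable under the left action $\hat Z_\bi\mapsto A\hat Z_\bi$ of $\Gamma(2)$.
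\end{lemma}

\noindent\textbf{Proof.} Let $f=R(\hat Z_\bi)\in\I_k$, with $R$ rational. Since $dX_0\wedge dX_1\not\equiv0$, we can write $f$ over $\Sigma^*$ as a rational function of the invariant variables $(X_0)_\bi,(X_1)_\bi$. Its coefficients are invariant. By Lemma~\ref{descent} they are meromorphic functions of $X$. Now $X$ is defined for small $y\ne0$ along the whole curve $\{y=0\}\cong\HH$. So $f$ extends along this curve, outside $y=0$.

Write the extension again in the variables $y_\bi,\tau_\bi$. Its coefficients are meromorphic for small $y\ne0$, and also near $o$. We use Levi's extension theorem \cite{Siu}: for a domain $U\subset\C$, a meromorphic function on $\{0<|y|<\varepsilon\}\times U$ which extends meromorphically near one point of $\{0\}\times U$ extends near all of them. Hence the coefficients are meromorphic along the whole curve $\{y=0\}$.

The relation $f=R(\hat Z_\bi)$ amounts to identities between Laurent series in $y$ whose coefficients are meromorphic on $\HH$. It therefore holds at every point $(0,A\tau_0)$, $A\in\Gamma(2)$. Pull it back by the analytic germ $\phi_A$. Since $A\kappa=\kappa$, Lemma~\ref{rigid} gives $\hat Z\circ\phi_A=A\hat Z$. Thus $R(A\hat Z_\bi)\in\I_k$. $\Box$

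\medskip
\noindent\textbf{Proof of Theorem~\ref{galois}.} We use the following Galois correspondence \cite{BB}. For a connected complex algebraic group $\mathbf D$, taking invariants under left translations is a bijection from the closed subgroups of $\mathbf D$ to the subfields of $\C(\mathbf D)$ which contain $\C$ and are stable under right translations.

The field $\I_k$ is stable under right translations, which are reparametrizations of the frame. Let $\mathbf H_k\subset\mathbf D_k$ be the corresponding subgroup. For $l\le k$ we have $\I_l=\I_k\cap\C(\mathbf D_l)$, so $\mathbf H_k\to\mathbf H_l$ is onto.

The density of $\Omega$ and its derivatives of order less than $k$ generate a subfield of $\I_k$. As $\Omega$ is a constant multiple of $d\hat a\wedge d\hat b$, this subfield corresponds to the group $\mathbf S_k$ of area-preserving jets. So $\mathbf H_k\subset\mathbf S_k$, and we must prove equality.

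The group $\mathbf S_k$ is connected. Its Lie algebra is $\mathfrak p_2\oplus\dots\oplus\mathfrak p_{k+1}$, where $\mathfrak p_d$ is the space of homogeneous Hamiltonians of degree $d$. By Lemma~\ref{modular}, $\mathbf H_k$ is normalized by $\Gamma(2)$, hence by its Zariski closure $SL_2(\C)$. The $\mathfrak p_d$ are irreducible and pairwise non-isomorphic $SL_2$-modules. So the Lie algebra $\mathfrak h_k$ of $\mathbf H_k$ is a sum of some of them. There are three cases.

\smallskip
\emph{Case 1: $\mathfrak h_2=\mathfrak p_2\oplus\mathfrak p_3$.} Then every $\mathfrak h_k$ with $k\ge2$ contains $\mathfrak p_2$ and $\mathfrak p_3$. The Poisson bracket $\{\mathfrak p_3,\mathfrak p_d\}$ spans a nonzero submodule of $\mathfrak p_{d+1}$, hence all of it. So $\mathbf H_k=\mathbf S_k$ for all $k$, as required.

\smallskip
\emph{Case 2: $\mathfrak p_2\not\subset\mathfrak h_2$.} Then $\mathbf H_1$ is a finite normal subgroup of $SL_2(\C)$, so $\mathbf H_1\subset\{\pm1\}$. The squares of $\hat a_{(1,0)}$ and $\hat b_{(1,0)}$ lie in $\I_1$. Hence $(y^2\partial_y\hat a)^2$ and $(y^2\partial_y\hat b)^2$ converge. They are units, so $\partial_y\hat Z$ converges.

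\smallskip
\emph{Case 3: $\mathfrak h_2=\mathfrak p_2$.} Then $\mathbf H_2$ contains the linear group $SL_2(\C)$. The kernel of $\mathbf H_2\to SL_2(\C)$ is a finite subgroup of a vector group, so $\mathbf H_2=SL_2(\C)$. If $J$ is the Jacobian matrix of $\hat Z\circ r$, the entries of $J^{-1}\partial^{(1,0)}J$ therefore lie in $\I_2$. Evaluating them on the coordinate frame, we find that $\Psi^{-1}\partial_y\Psi$ converges, where $\Psi=\partial\hat Z/\partial(y,\tau)$.

Let $\Psi_n$ be a truncation of $\Psi$ of high order in $y$, so that $\Theta=\Psi\Psi_n^{-1}=1+O(y)$. The matrix
$$\Theta^{-1}\partial_y\Theta=\Psi_n(\Psi^{-1}\partial_y\Psi)\Psi_n^{-1}-(\partial_y\Psi_n)\Psi_n^{-1}$$
has entries both in $\mathcal K$ and in $\C[[y,\tau-\tau_0]]$, so it is holomorphic. By Cauchy's theorem $\Theta$ converges. So again $\partial_y\hat Z$ converges.

\smallskip
In Cases 2 and 3 the series $\hat Z$, being odd in $y$, converges. Then (\ref{Phi}) is analytic, and Theorem~\ref{main} gives $\kappa\in W\cdot0$, contrary to the hypothesis. So Case 1 holds. An invariant foliation, web or connection would give a differential invariant not fixed by $\mathbf S_2$, which proves the last assertion. $\Box$

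\section{The sectorial normalization}\label{sect}

Put $U=\N_{\tau_0}/\Z^2$ and $C=L_{\tau_0}/\Z^2$. By Lemma~\ref{end} and (R2), $(U\setminus C)/\iota$ is a punctured neighborhood of the Okamoto divisor. The main chart identifies a neighborhood of $\Gamma_c$ with a part of $U/\iota$. So $U$ agrees with the double covering of \cite{ELO} outside four points, and hence everywhere, by Hartogs' theorem.

For $\kappa=0$, the germ $(U,C)$ is the Atiyah--Serre neighborhood, and Serre's isomorphism is
$$(\xi,\eta)=(e^{-2\pi ia},e^{-2\pi ib}).$$
Here and below, $a$ and $b$ are composed with $\pr$. For general $\kappa$, the series $\hat Z\circ\pr$ give a formal isomorphism of $(U,C)$ with this neighborhood, by Lemmas~\ref{first} and~\ref{normal}. We need the following properties of the classifying map, from \cite[Section 1]{LTV} and \cite[Sections 2 and 4]{ELO}.

\begin{enumerate}
\item[(L1)] $V$ is a smooth surface germ along a cycle $D=D_1+D_2+D_3+D_4$ of rational curves of self-intersection zero. It is glued from neighborhoods of the lines $\xi=0$, $\eta=0$, $\xi=\infty$, $\eta=\infty$ of $\P^1\times\P^1$, in this order.
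\item[(L2)] $\LTV:U\setminus C\to V\setminus D$ is an isomorphism of punctured neighborhoods. In each chart, it is Serre's isomorphism composed with a sectorial map asymptotic to the formal isomorphism.
\item[(L3)] $\iota$ induces an involution of $V$ without fixed points. The quotients of $(V,D)$ and $\LTV$ are $(\underline V,\underline D)$ and $\underline{\LTV}$.
\end{enumerate}

The surface $\overline S_\kappa$ is obtained from the closure of $S_\kappa$ in $\P^3$ by contracting the line at infinity on which the homogeneous coordinate $X_t$ vanishes \cite[Section 5]{ELO}. The map $\varphi=(X_0,X_1)$ extends to a finite map $\overline S_\kappa\to\P^1\times\P^1$ of degree two.

\medskip
\noindent\textbf{Proof of Theorem~\ref{conj}.} Transport $X$ to $V\setminus D$ by $\LTV$. Since $\hat Z=(a,b)+O(y)$, property (L2) implies that near every smooth point of $D$
$$\log|\xi|=2\pi\im a+O(1),\qquad\log|\eta|=2\pi\im b+O(1).$$
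Near a smooth point of $D_1$, Lemma~\ref{wkb} then gives $|X_0|\asymp|\xi|^{-1}$ and $X_1=O(1)$. The other three components are treated in the same way. So $X_0$ and $X_1$ extend meromorphically across the smooth points of $D$, and across the four corners by Hartogs' theorem. Their polar divisors are $D_1+D_3$ and $D_2+D_4$.

The zero divisor of $X_0$ does not contain $D_1$, and its intersection number with $D_1$ is $(D_1+D_3)\cdot D_1=0$. So it does not meet $D_1$, nor, likewise, $D_3$. Hence $X_0$ is a holomorphic map $V\to\P^1$. It is nonconstant on $D_2$ and $D_4$, where it takes the value $\infty$ exactly at the corners. The same holds for $X_1$, with the roles of the components exchanged. Therefore $(X_0,X_1)$ descends to a holomorphic map $\underline\varphi:\underline V\to\P^1\times\P^1$ with finite fibers on $\underline D$.

By Lemma~\ref{end}, $\Xi=X\circ\underline{\LTV}^{-1}$ is an isomorphism between punctured neighborhoods of $\underline D$ and of $\overline S_\kappa\setminus S_\kappa$, and $\varphi\circ\Xi=\underline\varphi$. As a point tends to $d\in\underline D$, its image can accumulate only on the finite set $\varphi^{-1}(\underline\varphi(d))$. Small neighborhoods of $d$ remain connected when $\underline D$ is removed, so the image has a limit. By Riemann's extension theorem $\Xi$ extends holomorphically across $\underline D$. The same argument applies to $\Xi^{-1}$, because $\underline\varphi$ has finite fibers on $\underline D$. So $\Xi$ is the required isomorphism. $\Box$

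\end{document}
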